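\documentclass[10pt,reqno]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tk}{\tilde{k}}
\newcommand{\rin}{\mathrm{in}}
\newcommand{\rout}{\mathrm{out}}

\title{\Large\textsc{Light fronts and isoperimetric inequality under the null energy condition}}
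\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp isoperimetric inequality for arbitrary compact regions of an asymptotically flat spacetime of dimension at least $3$ satisfying the null energy condition. No symmetry, smallness or field equation is assumed. The volume of the region is bounded in terms of the areas of the codimension $2$ surfaces through which light fronts from past null infinity enter it. Causal diamonds of the Minkowski spacetime achieve equality. If the edge $S$ of a domain of dependence has nonnegative outgoing null expansion, it follows that its volume is at most its duration, measured at infinity, times the volume of the Euclidean ball of perimeter $|S|$. This bounds the spacetime volume inside a dynamical black hole by its age and its area, with the optimal constant.

The proof rests on a variational problem whose solutions are light fronts carrying the same volume flux in every direction. The method has two further applications: a) a sharp isoperimetric inequality with a horizon term in stationary, possibly rotating, spacetimes; b) an extension to curved spacetimes of Le's isoperimetric inequality for the domain of dependence of a finite lightcone.
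\end{abstract}

\tableofcontents

\section{Introduction}

A domain of perimeter $a$ in the Euclidean space $\mathbb{E}^n$ has volume at most
\begin{align*}
\calB(a)=\omega_n\Big(\frac{a}{n\omega_n}\Big)^{\frac{n}{n-1}},
\end{align*}
where $\omega_n$ is the volume of the unit ball. This persists on complete manifolds of nonnegative Ricci curvature once the constant is normalised at infinity \cite{Br23}. In a spacetime, the weakest of the classical pointwise conditions on the Ricci curvature is the \emph{null energy condition}: $\mathrm{Ric}(k,k)\geq0$ for all null vectors $k$. We show that it implies a sharp isoperimetric inequality.

\subsection{Isoperimetric inequality in asymptotically flat spacetime}

Several Lorentzian isoperimetric inequalities are known. Bahn and Ehrlich \cite{BE99} compare the area of a spacelike hypersurface with the volume of the cone over it. Cavalletti and Mondino \cite{CMo24} obtain inequalities of this type under timelike Ricci lower bounds, and quantitative versions appear in \cite{LP25}. Tsai and Wang \cite{TW20} treat maximal submanifolds of the Minkowski spacetime $\mathbb{M}^{n,1}$.

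Le \cite{Le23} introduced a different comparison, between a spacetime volume and a codimension $2$ area. If $C_S$ is the finite lightcone in $\mathbb{M}^{n,1}$ bounded by a section $S$, then its domain of dependence satisfies
\begin{align}\label{eq:Le}
|\calD(C_S)|\leq\frac{2\omega_n}{n+1}\Big(\frac{|S|}{n\omega_n}\Big)^{\frac{n+1}{n-1}}.
\end{align}
The proof uses Lorentz reflections, which a general spacetime does not have.

\begin{problem}
Find a sharp bound for spacetime volume in terms of codimension $2$ area, valid for general regions of curved spacetimes satisfying the null energy condition.
\end{problem}

Area alone cannot give such a bound. The product $\R\times\Sp^n$ satisfies the null energy condition, and the causal diamond over a geodesic ball of radius close to $\pi$ has an edge of arbitrarily small area. We use in addition the clock at past null infinity. A \emph{light front} is the boundary of the future of a cut $v=\alpha(y)$, $y\in\Sp^{n-1}$, of past null infinity. Its \emph{mean time} is the average of $\alpha$.

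\begin{theorem}[Rough version]\label{thm:rough1}
Let $\Omega$ be a compact set in an asymptotically flat spacetime of dimension $n+1\geq3$ satisfying the null energy condition. Let $P_\Omega(\tau)$ be the supremum of the areas through which light fronts of mean time $\tau$ enter $\Omega$. Then
\begin{align}\label{eq:main}
|\Omega|\leq\int_{\tau_-}^{\tau_+}\calB\big(P_\Omega(\tau)\big)\,\ed\tau,
\end{align}
where $[\tau_-,\tau_+]$ is the interval of advanced time occupied by $\Omega$. Equality holds for the causal diamonds at rest in $\mathbb{M}^{n,1}$.
\end{theorem}

The precise statement is theorem \ref{thm:main}. For a domain of dependence, all the areas in \eqref{eq:main} are controlled by the edge.

\begin{theorem}[Rough version]\label{thm:rough2}
In the same setting, let $\Sigma$ be a compact acausal spacelike hypersurface whose boundary $S$ has nonnegative future outgoing null expansion. Let $T$ be the length of advanced time occupied by $\calD(\Sigma)$. Then
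\begin{align}\label{eq:dod}
|\calD(\Sigma)|\leq T\,\calB(|S|).
\end{align}
\end{theorem}

See theorem \ref{thm:dod}. The surface $S$ need not lie in a lightcone. It may be an apparent horizon or, by Hawking's area theorem, a smooth section of an event horizon. Thus the domain of dependence of the interior of a black hole of area $4\pi r^2$ and age $T$ has $4$-volume at most $\frac43\pi r^3T$. This holds however the black hole was formed and whatever singularities it contains. Spherical collapse shows that the constant is optimal (example \ref{ex:collapse}).

For stationary black holes the volume per unit time was introduced by Parikh \cite{P06}, who asked whether it can be infinite at finite area. It was observed in \cite{CGKP11} to obey the Euclidean isoperimetric inequality in the Kerr--AdS family.

\subsection{Light front with equidistributed flux}

Among the fronts of mean time $\tau$ we choose one which leaves the largest volume of $\Omega$ outside its future. The first variation shows that this front sweeps volume at a rate at least $\calV'(\tau)/n\omega_n$ per unit solid angle in almost every direction, where $\calV(\tau)$ is the maximal volume. See proposition \ref{prop:equi}. Along each ray, the Raychaudhuri equation converts this rate into a lower bound for the area element at the entrance. Integration over the rays and over $\tau$ gives \eqref{eq:main}.

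The ingredients have classical models. The variational problem resembles Minkowski's and Alexandrov's for convex bodies \cite{S14}. Giving equal mass to each geodesic is the idea of needle decomposition \cite{Kla17}, used with a target at infinity in \cite{CMa22}. Our fronts are only Lipschitz, and their analysis is akin to that of horizons in \cite{CDGH01}. The concavity along null generators is studied through optimal transport in \cite{CMM24}.

\subsection{Other isoperimetric type inequalities}

\subsubsection{Stationary region}

\begin{theorem}[Rough version]
In a stationary asymptotically flat spacetime satisfying the null energy condition, consider the region between a horizon of area $A$ and an invariant timelike tube whose sections have area at most $P$. Its volume per unit time is at most $\calB(P)-\calB(A)$.
\end{theorem}

See theorem \ref{thm:stat}. In $\mathbb{M}^{n,1}$ this is the classical isoperimetric inequality. For static spacetimes with $n\leq7$ it is due to Borghini and Fogagnolo \cite{BF23}, who allow more general ends. Theirs is the closest earlier result under the null energy condition that we know.

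\subsubsection{Domain of dependence of finite lightcone}

Starting the fronts from a lightcone instead of infinity gives a quasi-local result.

\begin{theorem}[Rough version]
Let $C_S$ be an expanding finite lightcone in a globally hyperbolic spacetime satisfying the null energy condition. Suppose that the mean curvature vector of each section of area $a$ satisfies $\sup|H|^2\geq h(a)>0$. Then
\begin{align*}
|\calD^+(C_S)|\leq\frac{2(n-1)}{n}\int_0^{|S|}\frac{\ed a}{h(a)}.
\end{align*}
\end{theorem}

See theorem \ref{thm:cone}. In $\mathbb{M}^{n,1}$ with $n\geq3$ it gives \eqref{eq:Le}. For $n=3$ it gives \eqref{eq:Le} in curved spacetimes up to an explicit factor which depends only on the data on the cone (corollary \ref{cor:cone}).

\section{Notions in isoperimetric inequality under the null energy condition}

Spacetimes are smooth, time oriented and of dimension $n+1\geq3$. We use \cite{HE73} for causality theory, and \cite{F69} for the area formula and Whitney's extension theorem. Write $\Sp=\Sp^{n-1}$, let $\mu$ be its standard measure, and let $\langle\alpha\rangle$ be the average of a function $\alpha$ on $\Sp$.

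\subsection{Screen and departure time}

Let $(\tilde M,\tg)$ be a spacetime and let $\bar M\subset\tilde M$ be closed with $J^+(\bar M)=\bar M$. We assume that $\bar M$ is \emph{globally hyperbolic}: strong causality holds on it, and $J^+(K_1)\cap J^-(K_2)$ is compact for compact $K_1,K_2\subset\bar M$. The causal relation is then closed on $\bar M$.

\begin{definition}
A screen is an achronal embedded null hypersurface $\calN=I\times\Sp\subset\bar M$, with $I$ an open interval and coordinates $(v,y)$, such that $\partial_v$ is future-directed null. A point $x$ is illuminated if for some $v_0,v_1\in I$
\begin{align*}
\{v_0\}\times\Sp\subset I^-(x),\qquad(\{v_1\}\times\Sp)\cap J^-(x)=\emptyset.
\end{align*}
The set $U$ of illuminated points is open and disjoint from $\calN$. The departure time is
\begin{align*}
b(x,y)=\max\{v:(v,y)\in J^-(x)\},\qquad x\in U,\ y\in\Sp.
\end{align*}
\end{definition}

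\begin{definition}\label{def:af}
A spacetime $(M,g)$ is asymptotically flat if there are $(\tilde M,\tg)$ and a smooth function $\varpi$ on $\tilde M$, with $M=\{\varpi>0\}$ and $\tg=\varpi^2g$ on $M$, such that:
\begin{enumerate}[label=\alph*.]
\item $\bar M=\{\varpi\geq0\}$ is as above;
\item $\calI=\{\varpi=0\}=\R\times\Sp$ is a screen, on which $\tg$ restricts to the round metric of $\Sp$ and $\ed\varpi=-\tg(\partial_v,\cdot)$;
\item every point of $M$ is illuminated.
\end{enumerate}
\end{definition}

This is a smooth past null infinity in a Bondi frame. Nothing is required at future null infinity, and $M$ may contain black holes. By c and the achronality of $\calI$, future-directed causal curves cannot leave $M$. In $\mathbb{M}^{n,1}$ we have $b((t,z),y)=t+z\cdot y$.

We use two screens: $\calI$, and in section \ref{sec:cone} a lightcone, for which $\varpi=1$ and $\tg=g$. In both cases $g$ satisfies the null energy condition, and volumes and areas refer to $g$.

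A future-directed null geodesic leaving the screen transversally is parameterised by the $\tg$-affine parameter $s$ with $s=0$ and $\tg(\tk,\partial_v)=-1$ at its \emph{foot} on $\calN$. Here $\tk$ is its tangent, and its \emph{length} refers to $s$. The vector $k=\varpi^2\tk$ is its tangent for a $g$-affine parameter $\lambda$, and $g(k,\cdot)=\tg(\tk,\cdot)$.

\begin{lemma}\label{lem:b}
The function $b$ is continuous, and $(v,y)\in I^-(x)$ if and only if $v<b(x,y)$. Every causal curve from $(b(x,y),y)$ to $x$ is a null geodesic transversal to $\calN$. For $x$ in a compact set $K\subset U$ these geodesics form a compact family, and in local coordinates
\begin{align}\label{eq:barrier}
b(x',y')\geq b(x,y)-g(k,x'-x)+\tg(\tk(0),y'-y)-C\big(|x'-x|^2+|y'-y|^2\big)
\end{align}
for $(x',y')$ in a uniform neighbourhood of $(x,y)$. Here $k$ is the tangent at $x$ of any such geodesic, and $C$ is uniform.
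\end{lemma}

\begin{proof}
By maximality, $(b(x,y),y)\notin I^-(x)$. So the curve is a null geodesic, and again by maximality it is not the generator of $\calN$. For $v<b(x,y)$, the generator followed by this geodesic has a corner, hence $(v,y)\in I^-(x)$. Continuity follows because the chronological relation is open and the causal relation is closed.

Given a sequence of these geodesics, pass to a subsequence whose feet and initial directions converge. The segments lie in a fixed compact set, which the limit geodesic leaves by strong causality. They therefore subconverge to a segment of the same kind. Its transversality gives the convergence of the normalisations.

For \eqref{eq:barrier}, divide the geodesic at points $p_0,\dots,p_l=x$ into pieces of equal length $\Delta$ lying in convex neighbourhoods. By compactness $l$ can be fixed. Put $\epsilon^2=|x'-x|^2+|y'-y|^2$ and let $v'$ be the right side of \eqref{eq:barrier}. Displace $p_0$ to $(v',y')$ and $p_l$ to $x'$. These displacements $X_0,X_l$ satisfy
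\begin{align*}
\tg(\tk,X_l)-\tg(\tk,X_0)=-C\epsilon^2.
\end{align*}
If $C\epsilon\leq1$, we can displace the other points by vectors $X_i=O(\epsilon)$ so that $\tg(\tk,X_i)$ decreases by $C\epsilon^2/l$ at each step. Half the signed squared distance between consecutive displaced points is then
\begin{align*}
\Delta\big(\tg(\tk,X_{i+1})-\tg(\tk,X_i)\big)+O(\epsilon^2)=-C\Delta\epsilon^2/l+O(\epsilon^2),
\end{align*}
with error independent of $C$. For large $C$ it is nonpositive, so $(v',y')\in J^-(x')$.
\end{proof}

In particular $b$ is locally Lipschitz and semiconvex.

\subsection{Light front and its rays}

\begin{definition}
A cut is a continuous function $\alpha:\Sp\to I$, with graph $S_\alpha\subset\calN$. Its light front is $N_\alpha=\partial J^+(S_\alpha)$. A ray is a maximal null geodesic segment in $N_\alpha$ which starts on $S_\alpha$ transversally to $\calN$. A point of a ray other than its endpoints is called interior.
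\end{definition}

The front is an achronal Lipschitz hypersurface. An interior point lies on only one ray, since otherwise a causal curve with a corner would join two points of $N_\alpha$. Define
\begin{align*}
u_\alpha(x)=\max_{y\in\Sp}\big(b(x,y)-\alpha(y)\big),\qquad x\in U.
\end{align*}
By lemma \ref{lem:b}, $N_\alpha\cap U=\{u_\alpha=0\}$, and each point of this set lies on a ray. The function $u_\alpha$ is locally Lipschitz and nondecreasing along future-directed causal curves.

We use charts $(t,\xi)$, $\xi\in\R^n$, with $\partial_t$ future-directed timelike. In such a chart the front is a graph $t=\psi(\xi)$. By \eqref{eq:barrier}, locally in $U$,
\begin{align}\label{eq:rate}
u_\alpha(t+\epsilon,\xi)-u_\alpha(t,\xi)\geq c\,\epsilon
\end{align}
for small $\epsilon>0$, with $c>0$ independent of $\alpha$.

\section{Area and flux of light front}

Fix a cut $\alpha$ and a compact set $\Omega\subset U$. Let $\Lambda$ be the set of rays of $N_\alpha$ meeting $\Omega$, with the distance $d$ between their initial vectors. By lemma \ref{lem:b}, $\Lambda$ is compact and the lengths of its rays have a positive lower bound.

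\subsection{Lipschitz structure of the set of rays}

\begin{lemma}\label{lem:lip}
Let $0<s_1<q$ and let $\gamma_0\in\Lambda$ have length at least $q$. For rays $\gamma,\gamma'\in\Lambda$ near $\gamma_0$ of length at least $q$, and for $s,s'$ near $s_1$,
\begin{align*}
d(\gamma,\gamma')\leq C|\gamma(s)-\gamma'(s')|.
\end{align*}
\end{lemma}

\begin{proof}
Write $x=\gamma(s)=(\psi(\xi),\xi)$. Take points $x_-$ and $x_+$ on $\gamma$, a fixed small distance before and after $x$. The front avoids $I^+(x_-)$ and $I^-(x_+)$. Near $x$ the boundaries of these sets are smooth graphs with bounded second derivatives, both tangent to $k^\perp$ at $x$, and $\psi$ lies between them. So $\psi$ is differentiable at $\xi$ and
\begin{align}\label{eq:taylor}
|\psi(\xi'')-\psi(\xi)-\ed\psi(\xi)(\xi''-\xi)|\leq C|\xi''-\xi|^2
\end{align}
for all $\xi''$ in a uniform neighbourhood. The same holds at the point $\xi'$ corresponding to $\gamma'(s')$. Comparing the two expansions on the sphere $|\xi''-\xi'|=|\xi'-\xi|$ and at its centre gives
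\begin{align}\label{eq:grad}
|\ed\psi(\xi)-\ed\psi(\xi')|\leq6C|\xi-\xi'|.
\end{align}
The tangent plane $k^\perp$ determines the direction of $k$. By transversality at the foot, the initial vector of the ray depends smoothly on $x$ and this direction.
\end{proof}

Take $q$ smaller than all the lengths, and a chart at $\gamma_0(s_1)$ in which $\gamma_0$ crosses $\{\xi^n=0\}$ transversally at that point. Label the nearby rays by the coordinates $(\xi^1,\dots,\xi^{n-1})$ of their crossing points. By lemma \ref{lem:lip}, $\Lambda$ is a finite disjoint union of Borel pieces, each bi-Lipschitz to a set of labels in $\R^{n-1}$. Let $\ed\gamma$ be Lebesgue measure in the labels.

\begin{proposition}\label{prop:rays}
For almost every ray, the derivatives $Y_1,\dots,Y_{n-1}$ of $\gamma(s)$ with respect to the label exist and are orthogonal to $k$. Put
\begin{align*}
J=\sqrt{\det g(Y_i,Y_j)},\qquad\rho=J^{\frac1{n-1}}.
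\end{align*}
\begin{enumerate}[label=\alph*.]
\item For almost every ray, $\rho$ is positive at interior points and concave in $\lambda$.
\item For almost every $\xi$ with $(\psi(\xi),\xi)\in\Omega$, this point is interior. For Borel functions $\chi\geq0$ supported in the intersection of $\Omega$ with a chart,
\begin{align}\label{eq:fluxform}
\int\frac{\chi\sqrt{|\det g|}}{|g(k,\partial_t)|}\bigg|_{(\psi(\xi),\xi)}\ed\xi=\int_\Lambda\int_\gamma\chi\,J\,\ed\lambda\,\ed\gamma.
\end{align}
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:taylor}, \eqref{eq:grad} and Whitney's theorem, some $C^{1,1}$ function agrees with $\psi$ to first order at the labelled points. Its graph over $\{\xi^n=0\}$ is a $C^{1,1}$ surface of codimension $2$, spacelike near these points. The rays are among its null normal geodesics.

Call a ray \emph{regular} if this surface is twice differentiable at its label, and if its label is a density point of $\{\text{length}\geq q\}$ for each positive rational $q$ less than its length. Almost every ray is regular. Along a regular ray the $Y_i$ agree, modulo $k$, with the Jacobi fields of the null normal congruence of a smooth surface with the same $2$-jet. So they are orthogonal to $k$. Wherever $J>0$, the Raychaudhuri equation reads
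\begin{align}\label{eq:ray}
\frac{\ed^2\rho}{\ed\lambda^2}=-\frac{|\sigma|^2+\mathrm{Ric}(k,k)}{n-1}\,\rho\leq0,
\end{align}
where $\sigma$ is the shear.

Suppose that $J=0$ at an interior point $\gamma(s_1)$. Then $\sum a^iY_i$ is parallel to $k$ there for some $a\neq0$. Choose a rational $q$ between $s_1$ and the length of $\gamma$. By density there are rays of length at least $q$ whose labels differ from that of $\gamma$ by $\epsilon a+o(\epsilon)$. They pass within $o(\epsilon)$ of $\gamma(s_1)$, contradicting lemma \ref{lem:lip}. This proves a.

The map $(\gamma,\lambda)\mapsto\xi(\gamma(\lambda))$ is locally Lipschitz, and injective on interior points. The future endpoints are the image of a graph over the labels, so they form a null set. Finally, the volume form has absolute value $|g(k,\partial_t)|J$ on $(\partial_t,k,Y_1,\dots,Y_{n-1})$. The area formula gives b.
\end{proof}

\subsection{Entrance area, exit area and flux}

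A \emph{section} is a Borel choice of a point $x(\gamma)$ on each ray of a subset $\Lambda'\subset\Lambda$. Its area is $\int_{\Lambda'}J(x(\gamma))\,\ed\gamma$. This does not depend on the labels, and for a smooth section of a smooth front it is the usual area. It is the analogue of the generalised perimeter in \cite{Le23}.

\begin{definition}
The flux of a ray through $\Omega$ is
\begin{align*}
m(\gamma)=\int_{\gamma\cap\Omega}J\,\ed\lambda.
\end{align*}
The entrance area $A_{\rin}(\alpha)$ and the exit area $A_{\rout}(\alpha)$ are the areas of the sections formed by the first and by the last points in $\Omega$ of the rays with $m>0$.
\end{definition}

\begin{lemma}\label{lem:area}
Suppose that a section consists of interior points and lies in the image of a locally Lipschitz map $X$ defined on a Borel set $Z\subset\R^{n-1}$. Then its area is at most $\int_Z\sqrt{|\det g(\partial_iX,\partial_jX)|}$.
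\end{lemma}

\begin{proof}
Restrict $Z$ to the preimage of the section, and let $\pi(z)$ be the label of the ray through $X(z)$. By lemma \ref{lem:lip}, $Z$ is a countable union of sets on which $\pi$ is Lipschitz. At almost every point where $\det\ed\pi\neq0$, the ray is regular and $\partial_iX=\sum_j\partial_i\pi^jY_j$ modulo $k$. There the integrand equals $J|\det\ed\pi|$. Since $\pi$ maps onto $\Lambda'$, the area formula gives the claim.
\end{proof}

\section{Variational problem for light fronts}\label{sec:var}

Let $\Omega\subset U$ be compact and nonempty. Let $F$ be a smooth function on $\calN$ with $\partial_vF>0$, and put
\begin{align*}
\Phi(\alpha)=\int_\Sp F(\alpha(y),y)\,\ed\mu.
\end{align*}

\begin{problem}
Maximise $|\Omega\cap\{u_\alpha\leq0\}|$ among the cuts with $\Phi(\alpha)\leq\tau$.
\end{problem}

\subsection{Existence of extremal light front}

For a nonempty compact set $D\subset\Omega$ let $\alpha_D(y)=\max_{x\in D}b(x,y)$. This cut is semiconvex by \eqref{eq:barrier}. We have $D\subset\{u_\alpha\leq0\}$ exactly when $\alpha_D\leq\alpha$. So the value of the problem is
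\begin{align*}
\calV(\tau)=\sup\{|D|:D\subset\Omega\text{ compact and nonempty},\ \Phi(\alpha_D)\leq\tau\},
\end{align*}
taken to be $0$ if there is no such $D$. Put
\begin{align*}
\tau_-=\min_{x\in\Omega}\Phi(b(x,\cdot)),\qquad\tau_+=\Phi(\alpha_\Omega).
\end{align*}

\begin{lemma}\label{lem:profile}
For $\tau\geq\tau_-$ the supremum is achieved. The function $\calV$ is nondecreasing and Lipschitz, and
\begin{align}\label{eq:total}
|\Omega|=\int_{\tau_-}^{\tau_+}\calV'(\tau)\,\ed\tau.
\end{align}
\end{lemma}

\begin{proof}
The nonempty compact subsets of $\Omega$ form a compact space in the Hausdorff distance. On it $\Phi(\alpha_D)$ is continuous and $|D|$ is upper semicontinuous. So a maximiser $D$ exists.

Let $\alpha=\alpha_D$. For small $\epsilon$ we have $\Phi(\alpha-\epsilon)\leq\tau-c'\epsilon$ with a uniform $c'>0$. By \eqref{eq:rate},
\begin{align}\label{eq:shift}
\calV(\tau)-\calV(\tau-c'\epsilon)\leq|\Omega\cap\{-\epsilon<u_\alpha\leq0\}|\leq C\epsilon.
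\end{align}
Hence $\calV$ is Lipschitz on $\R$. It vanishes for $\tau<\tau_-$ and equals $|\Omega|$ for $\tau\geq\tau_+$.
\end{proof}

\subsection{First variation of volume}

Write $y(\gamma)\in\Sp$ for the direction of the foot of a ray.

\begin{lemma}\label{lem:var}
For every cut $\alpha$ and every continuous $\varphi\geq0$ on $\Sp$,
\begin{align*}
\limsup_{\epsilon\to0^+}\frac1\epsilon\big|\Omega\cap\{u_\alpha\leq0<u_{\alpha-\epsilon\varphi}\}\big|\leq\int_\Lambda\varphi(y(\gamma))\,m(\gamma)\,\ed\gamma.
\end{align*}
\end{lemma}

\begin{proof}
By a partition of unity we may work in one chart. The fronts of $\alpha$ and $\alpha-\epsilon\varphi$ are graphs of functions $\psi$ and $\psi_\epsilon$, and $0\leq\psi-\psi_\epsilon\leq C\epsilon$ by \eqref{eq:rate}. The set in question is the part of $\Omega$ between the two graphs.

Fix $\xi$, and put $x=(\psi(\xi),\xi)$ and $x_\epsilon=(\psi_\epsilon(\xi),\xi)$. If $x\notin\Omega$, the segment from $x_\epsilon$ to $x$ misses $\Omega$ for small $\epsilon$. If $x\in\Omega$, we may assume by proposition \ref{prop:rays} that $x$ lies on a unique ray $\gamma$.

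Take a ray of $N_{\alpha-\epsilon\varphi}$ through $x_\epsilon$, with foot direction $y_\epsilon$ and tangent $k_\epsilon$ at $x_\epsilon$. Then $b(x_\epsilon,y_\epsilon)=\alpha(y_\epsilon)-\epsilon\varphi(y_\epsilon)$. Since $u_\alpha(x)=0$, estimate \eqref{eq:barrier} gives
\begin{align*}
\alpha(y_\epsilon)\geq b(x,y_\epsilon)\geq\alpha(y_\epsilon)-\epsilon\varphi(y_\epsilon)+|g(k_\epsilon,\partial_t)|\,(\psi-\psi_\epsilon)(\xi)-C\epsilon^2.
\end{align*}
By compactness and the uniqueness of $\gamma$, these geodesics converge to $\gamma$. Therefore
\begin{align*}
\limsup_{\epsilon\to0^+}\frac{(\psi-\psi_\epsilon)(\xi)}{\epsilon}\leq\frac{\varphi(y(\gamma))}{|g(k,\partial_t)|}.
\end{align*}
The quotients are uniformly bounded, so Fatou's lemma and \eqref{eq:fluxform} finish the proof.
\end{proof}

\subsection{Equidistribution of flux}

Let $j(\gamma)\geq0$ be the Jacobian of the Lipschitz map $\gamma\mapsto y(\gamma)$ with respect to $\ed\gamma$ and $\mu$.

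\begin{proposition}\label{prop:equi}
Suppose that $\calV'(\tau)$ exists and is positive. Let $D$ be a maximiser and $\alpha=\alpha_D$. Then $\Phi(\alpha)=\tau$. For almost every $y\in\Sp$ exactly one ray $\gamma_y\in\Lambda$ has its foot in the direction $y$. This ray is regular, $j(\gamma_y)>0$, and
\begin{align}\label{eq:equi}
m(\gamma_y)\geq\calV'(\tau)\,\partial_vF(\alpha(y),y)\,j(\gamma_y).
\end{align}
\end{proposition}

\begin{proof}
If $\Phi(\alpha)<\tau$, then $\calV$ is constant on $[\Phi(\alpha),\tau]$, contrary to $\calV'(\tau)>0$. For continuous $\varphi\geq0$ we have
\begin{align*}
|\Omega\cap\{u_\alpha\leq0\}|=\calV(\tau),\qquad|\Omega\cap\{u_{\alpha-\epsilon\varphi}\leq0\}|\leq\calV(\Phi(\alpha-\epsilon\varphi)).
\end{align*}
Subtracting and using lemma \ref{lem:var}, we obtain
\begin{align}\label{eq:measures}
\int_\Lambda\varphi(y(\gamma))\,m(\gamma)\,\ed\gamma\geq\calV'(\tau)\int_\Sp\varphi(y)\,\partial_vF(\alpha(y),y)\,\ed\mu.
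\end{align}
This is an inequality between finite Borel measures, so it holds for all Borel $\varphi\geq0$.

Let $\gamma\in\Lambda$ have foot direction $y$ and meet $\Omega$ at $x$. Then $\alpha\geq b(x,\cdot)$, with equality at $y$. By \eqref{eq:barrier}, the restriction of $\tg(\tk(0),\cdot)$ to $T_y\Sp$ is a subgradient of $\alpha$ at $y$. Together with the normalisation, this restriction determines the null vector $\tk(0)$. So at most one ray starts at each point where $\alpha$ is differentiable.

By the area formula, the feet of the rays which are irregular or have $j=0$ form a null set in $\Sp$. If $\varphi$ vanishes on this set and at the points where $\alpha$ is not differentiable, the left side of \eqref{eq:measures} equals
\begin{align*}
\int_\Sp\varphi(y)\,\frac{m(\gamma_y)}{j(\gamma_y)}\,\ed\mu.
\end{align*}
The integrand is understood to be $0$ where no ray starts. Since $\varphi$ is otherwise arbitrary, $\gamma_y$ exists and satisfies \eqref{eq:equi} for almost every $y$.
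\end{proof}

\section{Isoperimetric inequality for region in asymptotically flat spacetime}

\subsection{Statement and proof}

We take the screen $\calI$ and $F=v/n\omega_n$, so that $\Phi(\alpha)=\langle\alpha\rangle$.

\begin{definition}
For a nonempty compact set $\Omega\subset M$, put
\begin{align*}
\tau_-=\min_{x\in\Omega}\langle b(x,\cdot)\rangle,\qquad
\tau_+=\Big\langle\max_{x\in\Omega}b(x,\cdot)\Big\rangle,\qquad
P_\Omega(\tau)=\sup_{\langle\alpha\rangle=\tau}A_{\rin}(\alpha).
\end{align*}
\end{definition}

\begin{theorem}\label{thm:main}
Let $(M,g)$ be asymptotically flat and satisfy the null energy condition, and let $\Omega\subset M$ be compact and nonempty. Whenever $\calV'(\tau)>0$, the cut $\alpha$ of proposition \ref{prop:equi} satisfies $\langle\alpha\rangle=\tau$ and
\begin{align}\label{eq:diff}
\calV'(\tau)+\calB\big(A_{\rout}(\alpha)\big)\leq\calB\big(A_{\rin}(\alpha)\big).
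\end{align}
Consequently
\begin{align}\label{eq:int}
|\Omega|\leq\int_{\tau_-}^{\tau_+}\calB\big(P_\Omega(\tau)\big)\,\ed\tau,
\end{align}
where the integral may be read as a lower integral.
\end{theorem}

\begin{proof}
Consider a regular ray and put $\kappa=j^{1/(n-1)}$. The vectors $Y_i(0)$ are tangent to $\calI$, so $\sqrt{\det\tg(Y_i,Y_j)}=j$ at $s=0$. By definition \ref{def:af}, $\varpi=s+O(s^2)$. Since $\ed\lambda=\varpi^{-2}\ed s$, we have $\lambda\sim-1/s$ as $s\to0$. Hence
\begin{align*}
\lim_{\lambda\to-\infty}\frac{\rho}{|\lambda|}=\lim_{s\to0}\varpi\rho=\kappa.
\end{align*}
As $\rho$ is concave,
\begin{align}\label{eq:slope}
\frac{\ed\rho}{\ed\lambda}\leq-\kappa\leq0
\end{align}
along the whole ray. Integrating between the first and the last point in $\Omega$ gives
\begin{align}\label{eq:oneray}
\rho_{\rin}^n-\rho_{\rout}^n\geq n\kappa\int_{\lambda_{\rin}}^{\lambda_{\rout}}\rho^{n-1}\,\ed\lambda\geq n\kappa m.
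\end{align}

Let $p=n/(n-1)$. Inequality \eqref{eq:oneray} says that $J_{\rin}$ is at least the $\ell^p$ norm of the pair $\big(J_{\rout},(n\kappa m)^{1/p}\big)$. Integrate over the rays with $m>0$. By the triangle inequality for this norm,
\begin{align*}
A_{\rin}^p\geq A_{\rout}^p+\Big(\int_\Lambda(n\kappa m)^{1/p}\,\ed\gamma\Big)^p.
\end{align*}
On the rays $\gamma_y$, inequality \eqref{eq:equi} gives $(n\kappa m)^{1/p}\geq(\calV'(\tau)/\omega_n)^{1/p}j$. The integral of $j$ over these rays is $n\omega_n$. Thus
\begin{align*}
A_{\rin}^p\geq A_{\rout}^p+\frac{(n\omega_n)^p}{\omega_n}\calV'(\tau),
\end{align*}
which is \eqref{eq:diff}. Now \eqref{eq:int} follows from \eqref{eq:total}.
\end{proof}

\subsection{Case of equality}

\begin{proposition}
Equality holds in \eqref{eq:int} for the causal diamond $\Omega=\{(t,z):|z|\leq t\leq2R-|z|\}$ in $\mathbb{M}^{n,1}$.
\end{proposition}

\begin{proof}
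Here $b=t+z\cdot y$, so $\tau_-=0$ and $\tau_+=2R$. Let $\langle\alpha\rangle=\tau$ and $A_{\rin}(\alpha)>0$. The set
\begin{align*}
E=\{z:|z|\leq R,\ |z|+z\cdot y\leq\alpha(y)\text{ for all }y\}
\end{align*}
is convex and contains $0$. Let $f$ be its radial function.

The rays of positive flux enter $\Omega$ at interior points $(|z|,z)$ with $z\in E$. At most one of them passes through the origin. The others cross the cone transversally, so $u_\alpha$ increases strictly along the generator there and $|z|=f(z/|z|)$. Hence $A_{\rin}(\alpha)\leq\int_\Sp f^{n-1}\ed\mu$.

The support function of $E$ is at most $\alpha/2$. By the inequalities of H\"older and Urysohn \cite{S14},
\begin{align*}
\calB(A_{\rin}(\alpha))\leq|E|\leq\omega_n(\tau/2)^n.
\end{align*}
So the right side of \eqref{eq:int} is at most $2\omega_nR^{n+1}/(n+1)$, which is $|\Omega|$.
\end{proof}

\begin{remark}
In general, equality in \eqref{eq:int} forces equality in \eqref{eq:oneray}, with $\rho_{\rout}=0$, on almost every ray of positive flux of almost every extremal front. By \eqref{eq:ray}, the shear and $\mathrm{Ric}(k,k)$ then vanish along these rays from infinity to their focal points. We do not classify all the cases of equality.
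\end{remark}

\section{Isoperimetric inequality for domain of dependence and black hole}

\begin{theorem}\label{thm:dod}
Let $(M,g)$ be asymptotically flat and satisfy the null energy condition. Let $\Sigma\subset M$ be a compact acausal spacelike hypersurface with smooth boundary $S$. Suppose that the expansion of $S$ along its future outward null normal $L$ is nonnegative. Then $P_\Omega\leq|S|$ for every compact set $\Omega$ in the interior of $\calD(\Sigma)$, and
\begin{align*}
|\calD(\Sigma)|\leq T\,\calB(|S|),\qquad T=\Big\langle\max_{x\in\Sigma}b(x,\cdot)\Big\rangle-\inf_{x\in\calD(\Sigma)}\langle b(x,\cdot)\rangle.
\end{align*}
\end{theorem}

The first term of $T$ is the advanced time of $\Sigma$. The second is the advanced time at which $\calD(\Sigma)$ begins. No compactness of $\calD(\Sigma)$ is assumed.

\begin{proof}
We use the following standard facts \cite{HE73}. The boundary of $\calD(\Sigma)$ is the union of the achronal Cauchy horizons $H^\pm(\Sigma)$. The interior of $\calD(\Sigma)$ is disjoint from $J^+(H^+(\Sigma))$ and from $J^\pm(S)$. Each point of $H^-(\Sigma)$ lies on a null geodesic in $H^-(\Sigma)$ which, by global hyperbolicity, reaches $S$ to the future. By achronality this geodesic is normal to $S$ and has no focal point of $S$ in its interior. It arrives from inside, so it has the form $\ell\mapsto\exp_z(-\ell L)$ with $z\in S$.

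\medskip\noindent\textsc{Step 1.} Fix $\Omega$, a cut $\alpha$ and a ray $\gamma\in\Lambda$. We locate the point where $\gamma$ enters $\calD(\Sigma)$.

Points near the foot of $\gamma$ are not in $J^+(\Sigma)$. They are not in $\calD^-(\Sigma)$ either, since a timelike curve from such a point can stay close to the generator of $\calI$ until it leaves $J^-(\Sigma)$. So before reaching $\Omega$, the ray has a last point $x(\gamma)$ outside the interior of $\calD(\Sigma)$. It is an interior point of $\gamma$ and lies on $H^-(\Sigma)$. The ray is not parallel there to a generator of $H^-(\Sigma)$, as it would otherwise lie in $J^+(S)\cup J^-(S)$.

By \eqref{eq:slope}, $A_{\rin}(\alpha)$ is at most the area of the section $\gamma\mapsto x(\gamma)$.

\medskip\noindent\textsc{Step 2.} We bound the area of this section.

Let $x(\gamma)=\exp_z(-\ell L)$. Since $\gamma$ is the only ray through $x(\gamma)$, the null geodesics realising $u_\alpha$ at nearby points are close to $\gamma$. By \eqref{eq:barrier} and step 1, the Lipschitz function $u_\alpha(\exp_{z'}(-\ell'L))$ decreases in $\ell'$ at a definite rate for $(z',\ell')$ near $(z,\ell)$. It is also nonincreasing in $\ell'$ along each entire geodesic. So it has a unique zero $\ell(z')$, which is a Lipschitz function of $z'$ near $z$.

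The section is therefore contained in the image of the locally Lipschitz map $X(z)=\exp_z(-\ell(z)L)$, defined on a subset of $S$ for which no focal point precedes $X(z)$. The area element of $X$ is that of the normal congruence of $S$ at $X(z)$. Its $(n-1)$-th root is concave in $\ell$ by \eqref{eq:ray}, and has nonpositive derivative at $\ell=0$ by hypothesis. So it is at most the area element of $S$. Lemma \ref{lem:area} gives $A_{\rin}(\alpha)\leq|S|$.

\medskip\noindent\textsc{Step 3.} A causal curve from $\calI$ to a point of $\calD^+(\Sigma)$ crosses $\Sigma$, and $\calD^-(\Sigma)\subset J^-(\Sigma)$. Hence $b(x,y)\leq\max_\Sigma b(\cdot,y)$ on $\calD(\Sigma)$, so that $\tau_+-\tau_-\leq T$. Theorem \ref{thm:main} gives $|\Omega|\leq T\calB(|S|)$. The boundary of $\calD(\Sigma)$ has measure zero, and the result follows by exhausting the interior.
\end{proof}

\begin{example}\label{ex:collapse}
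Let $n=3$. Consider a spherically symmetric collapse with a regular centre, in which a black hole forms at finite time and the region of advanced time $v\geq0$ is Schwarzschild with horizon radius $r_0$. Let $\Sigma$ be a spacelike ball inside the black hole, bounded by the section $v=v_1$ of the horizon.

Then $\calD(\Sigma)$ contains $\{0<v<v_1,\ r<r_0\}$, whose volume is $\frac43\pi r_0^3v_1=v_1\calB(|S|)$. Since $v$ is nondecreasing along causal curves, $T\leq v_1+O(1)$. Letting $v_1\to\infty$ shows that the constant in \eqref{eq:dod} cannot be lowered.
\end{example}

\section{Isoperimetric inequality for stationary region}

Suppose that $(M,g)$ has a complete Killing field $K$ whose flow $\phi_t$ extends smoothly to $\calI$ as the translation of $v$ by $t$. We do not require $K$ to be timelike.

Let $W\subset M$ be a closed region, identified with $\R\times\Sigma$ by $(t,x)\mapsto\phi_t(x)$, where $\Sigma$ is a compact hypersurface with boundary. Assume that $\partial W$ is the disjoint union of a timelike hypersurface $\calT$ and a possibly empty \emph{future horizon} $\calH$. By this we mean that $\calH$ is null with zero expansion, each of its generators crosses each $\phi_t(\Sigma)$ exactly once, and $J^+(\calH)\cap W=\calH$.

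\begin{theorem}\label{thm:stat}
Let $(M,g)$ be asymptotically flat and satisfy the null energy condition. Let $|W|_K$ be the volume of $W\cap\{0\leq t\leq1\}$, let $A=|\Sigma\cap\calH|$, and let $P$ be the supremum of the areas of the achronal Lipschitz cross sections of $\calT$. Then
\begin{align*}
|W|_K\leq\calB(P)-\calB(A).
\end{align*}
\end{theorem}

\begin{proof}
We have $b(\phi_t(x),y)=b(x,y)+t$. So $|b-t|\leq C$ on $W\times\Sp$ for some $C$. Apply theorem \ref{thm:main} to $\Omega=W\cap\{0\leq t\leq t_1\}$ with $t_1$ large. Then $[\tau_-,\tau_+]\subset[-C,t_1+C]$. Since $u_\alpha\circ\phi_t=u_\alpha+t$, the first inequality in \eqref{eq:shift}, with $c'=1$, gives $\calV'\leq|W|_K$.

Let $3C<\tau<t_1-3C$ and $\calV'(\tau)>0$. The extremal cut $\alpha=\alpha_D$ has oscillation at most $2C$, so
\begin{align}\label{eq:bounded}
|u_\alpha-(t-\tau)|\leq3C\quad\text{on }W.
\end{align}
In particular $N_\alpha\cap W\subset\Omega$.

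By \eqref{eq:bounded}, each generator of $\calH$ meets $N_\alpha$, and no generator lies in $N_\alpha$ for all large negative $t$. So a ray meeting $\calH$ is transversal to it. Such a ray has positive flux, and leaves $W$ for good at the crossing. The map sending it to the generator it crosses is locally Lipschitz and onto. As $\calH$ has zero expansion, its Jacobian with respect to the area of $\Sigma\cap\calH$ is $J_{\rout}$. Hence $A_{\rout}(\alpha)\geq A$.

The rays of positive flux enter $W$ at interior points lying in $N_\alpha\cap\calT$. Since $\calT$ is timelike, this set is an achronal Lipschitz cross section. Lemma \ref{lem:area} gives $A_{\rin}(\alpha)\leq P$. By \eqref{eq:total} and \eqref{eq:diff},
\begin{align*}
t_1|W|_K\leq8C|W|_K+t_1\max\{\calB(P)-\calB(A),0\}.
\end{align*}
Divide by $t_1$, let $t_1\to\infty$, and use $|W|_K>0$.
\end{proof}

The theorem applies, for instance, to Kerr--Newman black holes, ergoregion included. In a static region, $P$ is the area of the section of $\calT$ by a static slice, and $|W|_K$ is the integral of the lapse. One then recovers the inequality of \cite{BF23} for the ends considered here. Equality holds for the tubes of constant radius in the Schwarzschild and Reissner--Nordstr\"om spacetimes.

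\section{Isoperimetric inequality for finite lightcone in curved spacetime}\label{sec:cone}

\subsection{Statement and proof}

Now let $(M,g)$ be any globally hyperbolic spacetime. Fix a point $o$ and a future unit timelike vector $e_0$ at $o$. Suppose that
\begin{align*}
(v,y)\mapsto\exp_o(v(e_0+y)),\qquad0<v<R,\quad y\in\Sp\subset e_0^\perp,
\end{align*}
is an embedding into $\partial I^+(o)$. Its image $\calN$ is a screen. Let $F$ be the area density of the level sets of $v$ with respect to $\mu$, and assume that the expansion $\theta=\partial_v\log F$ is positive.

Following \cite{Le23}, for a positive lower semicontinuous function $f$ with $\sup f<R$ put
\begin{align*}
C_f=\{o\}\cup\{v<f(y)\},\qquad|S_f|=\int_\Sp F(f(y),y)\,\ed\mu.
\end{align*}

A semiconvex cut $\alpha$ is twice differentiable almost everywhere. At such points let $\theta_k$ be the expansion of $S_\alpha$ along the null normal $k$ with $g(k,\partial_v)=-1$. The mean curvature vector has Lorentzian square $|H|^2=-2\theta\theta_k$.

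\begin{theorem}\label{thm:cone}
Assume the null energy condition. Let $h$ be a positive measurable function such that $\operatorname{ess\,sup}|H|^2\geq h(|S_\alpha|)$ for every semiconvex cut $\alpha<f$. Then
\begin{align*}
|\calD^+(C_f)|\leq\frac{2(n-1)}{n}\int_0^{|S_f|}\frac{\ed a}{h(a)}.
\end{align*}
\end{theorem}

\begin{proof}
Let $\Omega\subset\calD^+(C_f)\cap I^+(o)$ be compact and nonempty, and let $x\in\Omega$. No point $(f(y),y)$ lies in $J^-(x)$. Otherwise a past-directed causal curve from $x$ could leave $J^+(o)$ there without meeting $C_f$. Thus $x$ is illuminated and $b(x,\cdot)<f$. Apply section \ref{sec:var} with $\Phi(\alpha)=|S_\alpha|$. We have $0<\tau_-\leq\tau_+\leq|S_f|$.

Suppose that $\calV'(a)>0$, and let $\alpha$ and $\gamma_y$ be as in proposition \ref{prop:equi}. By Alexandrov's theorem \cite[theorem 14.25]{V09}, for almost every $y$ all subgradients of $\alpha$ at points $y'$ near $y$ have the form
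\begin{align*}
\ed\alpha(y)+\nabla^2\alpha(y)(y'-y)+o(|y'-y|).
\end{align*}
These subgradients determine the initial vectors of the rays. So the fields $Y_i$ along $\gamma_y$ are Jacobi fields of the normal congruence of a smooth cut with the $2$-jet of $\alpha$ at $y$. At the foot $\lambda=0$ we therefore have
\begin{align*}
\rho^{n-1}=Fj,\qquad\frac{\ed\rho}{\ed\lambda}=\frac{\theta_k}{n-1}\rho.
\end{align*}
If $\theta_k<0$, concavity and \eqref{eq:equi} give
\begin{align*}
\calV'(a)\,\theta Fj\leq m(\gamma_y)\leq Fj\int_0^\infty\Big(1+\frac{\theta_k\lambda}{n-1}\Big)_+^{n-1}\ed\lambda=\frac{n-1}{n|\theta_k|}Fj.
\end{align*}
Hence $\calV'(a)|H|^2\leq2(n-1)/n$. This is trivially true also where $\theta_k\geq0$. Taking the essential supremum gives $\calV'(a)\leq2(n-1)/(nh(a))$. Integrate by \eqref{eq:total} and exhaust $\calD^+(C_f)\cap I^+(o)$.
\end{proof}

The bound for $m$ is a null form of the Heintze--Karcher estimate \cite{HK78}; compare \cite{WWZ17}. Controlling an isoperimetric profile through a lower bound for the mean curvature follows Kleiner \cite{Kle92}.

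\subsection{Bound by data on the lightcone}

Let $k_0$ be the null normal of the level sets of $v$ with $g(k_0,\partial_v)=-1$, and let $\theta_0$ be their expansion along $k_0$. Put $\zeta(X)=g(\nabla_X\partial_v,k_0)$, and let $\ed_y$ be the differential along the level sets.

\begin{lemma}\label{lem:weight}
For every semiconvex cut $\alpha$ and every smooth $w>0$ on $\calN$,
\begin{align*}
\int_{S_\alpha}\frac{w}{2\theta}|H|^2\geq\int_{S_\alpha}\Big(-w\theta_0+(2w\zeta+\ed_yw)(\nabla\alpha)+\big(\partial_vw+\tfrac12\theta w\big)|\nabla\alpha|^2\Big).
\end{align*}
\end{lemma}

\begin{proof}
First let $\alpha$ be smooth, and let $\nabla^S\alpha=\nabla\alpha+|\nabla\alpha|^2\partial_v$ be its gradient tangent to $S_\alpha$. Along $S_\alpha$,
\begin{align*}
k_0=k-\nabla^S\alpha+\tfrac12|\nabla\alpha|^2\partial_v.
\end{align*}
The divergence of $k_0$ along $S_\alpha$ is $\theta_0-2\zeta(\nabla\alpha)$. Indeed $\partial_v$ is geodesic, and $g(\nabla_Xk_0,\partial_v)=g(\nabla_{\partial_v}k_0,X)=-\zeta(X)$ for $X$ tangent to the level sets. Taking the divergence of the right side as well, we find
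\begin{align*}
\frac{|H|^2}{2\theta}=-\theta_k=-\theta_0+2\zeta(\nabla\alpha)-\Delta_{S_\alpha}\alpha+\tfrac12\theta|\nabla\alpha|^2.
\end{align*}
For semiconvex $\alpha$ this holds almost everywhere, with the absolutely continuous part of the distributional Laplacian. The singular part is nonnegative. Multiply by $w$ and integrate by parts.
\end{proof}

\begin{corollary}\label{cor:cone}
Let $n=3$ and $r=\sqrt F$, and assume the null energy condition. Suppose that for some $0<\delta<\frac14$ the inequalities
\begin{align*}
\partial_vr\geq1-\delta,\qquad-r\theta_0\geq1-\delta,\qquad Rr\,|2\zeta-\ed_y\log r|^2\leq\delta^2
\end{align*}
hold on $\calN$. Then for every $f$,
\begin{align*}
|\calD^+(C_f)|\leq\frac{|S_f|^2}{24\pi(1-4\delta)}.
\end{align*}
\end{corollary}

\begin{proof}
Take $w=2(1+\delta v/R)/r$. Since $\theta=2\partial_vr/r$,
\begin{align*}
\frac w\theta\leq\frac{1+\delta}{1-\delta},\qquad\partial_vw+\tfrac12\theta w=\frac{2\delta}{Rr},\qquad2w\zeta+\ed_yw=w(2\zeta-\ed_y\log r).
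\end{align*}
Complete the square in $\nabla\alpha$. The integrand on the right in lemma \ref{lem:weight}, multiplied by the area density $r^2$, is at least
\begin{align*}
2(1-\delta)-\tfrac12(1+\delta)^2\delta\geq2-3\delta.
\end{align*}
Therefore
\begin{align*}
|S_\alpha|\operatorname{ess\,sup}|H|^2\geq8\pi(2-3\delta)\frac{1-\delta}{1+\delta}\geq16\pi(1-4\delta).
\end{align*}
Apply theorem \ref{thm:cone} with $h(a)=16\pi(1-4\delta)/a$.
\end{proof}

The quantitative hypotheses concern only the cone. Its future development may be far from flat, and may be singular. In $\mathbb{M}^{3,1}$ we may let $\delta\to0$ and obtain \eqref{eq:Le}.

In $\mathbb{M}^{n,1}$ with $n\geq4$, take $w=\theta=(n-1)/v$ and $\beta=\alpha^{(n-3)/2}$. Lemma \ref{lem:weight} and the sharp Sobolev inequality on the sphere \cite{Be93} give
\begin{align*}
\int_{S_\alpha}|H|^2\geq(n-1)^2\int_\Sp\Big(\beta^2+\frac{4|\ed\beta|^2}{(n-1)(n-3)}\Big)\ed\mu\geq(n-1)^2n\omega_n\Big(\frac{|S_\alpha|}{n\omega_n}\Big)^{\frac{n-3}{n-1}}.
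\end{align*}
So theorem \ref{thm:cone} applies with $h(a)=(n-1)^2(a/n\omega_n)^{-2/(n-1)}$, and yields \eqref{eq:Le} in these dimensions too.

\begin{thebibliography}{CDGH01}

\bibitem[BE99]{BE99} H. Bahn and P. Ehrlich, A Brunn--Minkowski type theorem on the Minkowski spacetime, \emph{Canad. J. Math.} 51 (1999).

\bibitem[Be93]{Be93} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, \emph{Ann. of Math.} 138 (1993).

\bibitem[BF23]{BF23} S. Borghini and M. Fogagnolo, Comparison geometry for substatic manifolds and a weighted isoperimetric inequality, arXiv:2307.14618.

\bibitem[Br23]{Br23} S. Brendle, Sobolev inequalities in manifolds with nonnegative curvature, \emph{Comm. Pure Appl. Math.} 76 (2023).

\bibitem[CMa22]{CMa22} F. Cavalletti and D. Manini, Isoperimetric inequality in noncompact MCP spaces, \emph{Proc. Amer. Math. Soc.} 150 (2022).

\bibitem[CMM24]{CMM24} F. Cavalletti, D. Manini and A. Mondino, Optimal transport on null hypersurfaces and the null energy condition, arXiv:2408.08986.

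\bibitem[CMo24]{CMo24} F. Cavalletti and A. Mondino, A sharp isoperimetric-type inequality for Lorentzian spaces satisfying timelike Ricci lower bounds, arXiv:2401.03949.

\bibitem[CDGH01]{CDGH01} P. T. Chru\'sciel, E. Delay, G. J. Galloway and R. Howard, Regularity of horizons and the area theorem, \emph{Ann. Henri Poincar\'e} 2 (2001).

\bibitem[CGKP11]{CGKP11} M. Cveti\v c, G. W. Gibbons, D. Kubiz\v n\'ak and C. N. Pope, Black hole enthalpy and an entropy inequality for the thermodynamic volume, \emph{Phys. Rev. D} 84 (2011), 024037.

\bibitem[F69]{F69} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem[HE73]{HE73} S. W. Hawking and G. F. R. Ellis, \emph{The Large Scale Structure of Space-Time}, Cambridge University Press, 1973.

\bibitem[HK78]{HK78} E. Heintze and H. Karcher, A general comparison theorem with applications to volume estimates for submanifolds, \emph{Ann. Sci. \'Ecole Norm. Sup.} 11 (1978).

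\bibitem[Kla17]{Kla17} B. Klartag, Needle decompositions in Riemannian geometry, \emph{Mem. Amer. Math. Soc.} 249 (2017).

\bibitem[Kle92]{Kle92} B. Kleiner, An isoperimetric comparison theorem, \emph{Invent. Math.} 108 (1992).

\bibitem[LP25]{LP25} C. Lange and J. W. Peteranderl, Quantitative Lorentzian isoperimetric inequalities in conical Minkowski spacetimes, arXiv:2510.26755.

\bibitem[Le23]{Le23} P. Le, Lorentz polarisation and isoperimetric inequality in Minkowski spacetime, arXiv preprint, July 2023.

\bibitem[P06]{P06} M. K. Parikh, Volume of black holes, \emph{Phys. Rev. D} 73 (2006), 124021.

\bibitem[S14]{S14} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

\bibitem[TW20]{TW20} C.-J. Tsai and K.-H. Wang, An isoperimetric-type inequality for spacelike submanifold in the Minkowski space, arXiv:2004.05282.

\bibitem[V09]{V09} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

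\bibitem[WWZ17]{WWZ17} M.-T. Wang, Y.-K. Wang and X. Zhang, Minkowski formulae and Alexandrov theorems in spacetime, \emph{J. Differential Geom.} 105 (2017).

\end{thebibliography}

\end{document}
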